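# Sharp Hardy–Littlewood–Sobolev inequalities on the boundary of an affine building

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For $0<t<1$ and $p=\frac2{1+t}$, the Hardy–Littlewood–Sobolev inequality on the unit sphere reads
$$
\iint_{S^n\times S^n} f(x)g(y)\,|x-y|^{n(t-1)}\,dx\,dy\le C\,\|f\|_p\|g\|_p .
$$
Lieb [L] found the best constant and showed that the extremals are the conformal images of the constants. For $t>1$ and $f,g\ge0$ the inequality is reversed, with the same description of the extremals (Dou and Zhu [DZ]). The sharp inequality on the CR sphere is due to Frank and Lieb [FL]. Christ, Liu and Zhang [CLZ1], [CLZ2] treated the quaternionic and octonionic spheres for part of the range of exponents.

These spheres are the boundaries of the symmetric spaces of rank one, and the integral operator is the intertwining operator of the principal series; see Ørsted [Ø]. Branson proposed carrying the sharp conformally invariant inequalities over to higher rank; see the introduction of [BFM].

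Over a non-Archimedean local field, the symmetric space is replaced by an affine building. In rank one the inequality is classical, with an unspecified constant (Taibleson [T]; see also Kochubei [K]), and Sun [Su] has recently found sharp Hardy inequalities. In this paper we find the best constant and all extremals for every regular affine building and every $t>0$. This covers simple groups of any rank, split or not, and also buildings which come from no group.

Let $\mathcal X$ be an irreducible, thick, locally finite affine building of dimension $r\ge1$, with its complete apartment system. We assume that the number of alcoves containing a panel depends only on the type of the panel. This is automatic for $r\ge2$. Let $\Omega$ be the compact space of chambers at infinity.

Let $\Sigma$ be the reduced root system for which the walls of an apartment, with origin at a special vertex, are the sets $\{\alpha=k\}$, $\alpha\in\Sigma$, $k\in\mathbb Z$. Denote its simple roots by $\alpha_1,\dots,\alpha_r$ and its coweight lattice by $P$. For a special vertex $o$ and $x\in\Omega$, we identify the sector $[o,x)$ with the dominant cone. Each panel on its wall $\alpha_i=0$ lies in $q_i+1$ alcoves, and each panel on the wall $\alpha_i=1$ lies in $q_i'+1$ alcoves.

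We call $o$ *maximal* if $q_i\ge q_i'$ for all $i$. Maximal vertices exist, and they all give the same numbers $q_i,q_i'$. Outside the types $\tilde A_1$ and $\tilde C_r$, every special vertex is maximal. **We fix a maximal vertex $o$.** Extend $q_i,q_i'$ to all roots by invariance under the Weyl group, and put
$$
Q_\alpha=\sqrt{q_\alpha q'_\alpha},\qquad \kappa_\alpha=\sqrt{q'_\alpha/q_\alpha},\qquad \tilde\alpha=(\log Q_\alpha)\,\alpha,\qquad \rho=\frac12\sum_{\alpha>0}\tilde\alpha,\qquad h_\alpha=\frac{\rho(\alpha^\vee)}{\log Q_\alpha}.
$$

The harmonic measure $\nu_z$ of a special vertex $z$ is the probability measure on $\Omega$ under which, for each dominant $\lambda\in2P$, the vertex of $[z,x)$ with coordinate $\lambda$ is uniformly distributed over its possible positions. Write $\nu=\nu_o$. If a point has coordinate $\lambda$ in $[o,x)$ and $\lambda'$ in $[z,x)$, put $H(z;x)=\lambda-\lambda'\in P$. For maximal $z$, Parkinson [P] proves that
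$$
J_z:=\frac{d\nu_z}{d\nu}=e^{2\rho(H(z;\,\cdot\,))}.\tag{1}
$$

Two opposite chambers $x,y$ determine an apartment $\mathcal A(x,y)$. For a special vertex $z\in\mathcal A(x,y)$, define
$$
\Delta(x,y)=e^{-\rho(H(z;x)+H(z;y))}.
$$
By Lemma 3.2 below, $\Delta$ does not depend on $z$, almost all pairs are opposite, and $\int\Delta(x,y)^{t-1}d\nu(y)$ equals
$$
c(t)=\prod_{\alpha>0}\frac{\gamma_\alpha(th_\alpha)}{\gamma_\alpha(h_\alpha)},\qquad 
\gamma_\alpha(\zeta)=\frac{q_\alpha}{q_\alpha+1}\,\frac{(1-Q_\alpha^{-1-\zeta})(1+\kappa_\alpha Q_\alpha^{-\zeta})}{1-Q_\alpha^{-2\zeta}}.\tag{2}
$$

**Theorem 1.1.** *Let $t>0$, $t\ne1$ and $p=\frac2{1+t}$. Let $f,g\in L^p(\Omega,\nu)$ be non-negative and nonzero. If $t<1$, then*
$$
\iint f(x)g(y)\,\Delta(x,y)^{t-1}\,d\nu(x)\,d\nu(y)\le c(t)\,\|f\|_p\|g\|_p.\tag{3}
$$
*If $t>1$, the reverse inequality holds. In both cases there is equality if and only if $f$ and $g$ are constant multiples of $J_z^{1/p}$ for one and the same maximal vertex $z$.*

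For a Bruhat–Tits building, $\Delta^{t-1}$ is the kernel of the long intertwining operator with parameter $t\rho$. The constant $c(t)$ is then Macdonald's $c$-function [M], [C], normalized at $t=1$.

For example, take $PGL_n(\mathbb F)$, where $\mathbb F$ has residue field $\mathbb F_q$. Then $\Omega$ is the space of complete flags in $\mathbb F^n$. If $x$ and $y$ are spanned by the successive columns $x_j$ and $y_j$ of two invertible matrices over the ring of integers, then
$$
\Delta(x,y)=\prod_{i=1}^{n-1}|\det(x_1,\dots,x_i,y_1,\dots,y_{n-i})|,\qquad 
c(t)=\prod_{h=1}^{n-1}\left[\frac{(1-q^{-1-th})(1-q^{-h})}{(1-q^{-th})(1-q^{-1-h})}\right]^{n-h}.
$$

Maximality cannot be dropped. Consider a tree with $q>q'$, such as the tree of the unramified group $SU(3)$. Moving the base point to a vertex $w$ of degree $q'+1$ changes the variational problem only by a constant factor. By Theorem 1.1, the harmonic measure of $w$ does not give an extremal. So (3) is false when written with $w$ and its $c$-function.

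The inequalities in Theorem 1.1 follow from a monotonicity property. For probability densities $u,v$ on $(\Omega,\nu)$, set
$$
Z(t)=\frac1{c(t)}\iint \big(u(x)v(y)\big)^{\frac{1+t}2}\Delta(x,y)^{t-1}\,d\nu(x)\,d\nu(y).
$$
Note that $Z(1)=1$.

**Theorem 1.2.** *The function $Z(t)^{1/t}$ is non-decreasing on $(0,\infty)$.*

The endpoint $t=0$ gives an exact logarithmic Sobolev constant for a finite Markov chain. Give the complete flags $V_1\subset\dots\subset V_n=\mathbb F_q^n$ the uniform probability measure. Let $E_i$ average over $V_i$ with the other subspaces fixed.

**Corollary 1.1.** *If $f$ is real and $\|f\|_2=1$, then*
$$
\int f^2\log f^2\le\frac{q+1}{q-1}\log q\,\sum_{i=1}^{n-1}i(n-i)\,\|f-E_if\|_2^2 .
$$
*Equality holds when $f$ is proportional to $q^{-j}$, where $j$ is the first index such that $V_j$ contains a given line.*

For $n=2$ this is the theorem of Diaconis and Saloff-Coste [DS] on the complete graph. Similarly, on a homogeneous tree and for functions of the first edge, (3) is the hypercontractive inequality of Oleszkiewicz [O] and Wolff [Wo].

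Our proof uses the factorization of the kernel into rank one kernels, which goes back to Gindikin and Karpelevich [GK]. The factors have parameters $th_\alpha$. These may exceed $1$ even when $t<1$, and then the rank one inequality points the wrong way. We therefore compare two rank one kernels with each other. As in Stein's interpolation theorem [St], we use an $L^2$ bound at imaginary parameters, but we combine it with the positivity of an inverse Laplace transform. The comparisons are then added up in entropy form. The duality between integral inequalities and entropy is taken from Carlen and Cordero-Erausquin [CC] and, for the form involving couplings, from Liu, Courtade, Cuff and Verdú [LCCV].

Section 2 treats trees and Section 3 gives the factorization. Theorem 1.2 is proved in Section 4. Theorem 1.1 and Corollary 1.1 are proved in Section 5.

**Question 1.** *Are the constants extremal on the spaces of non-maximal simplices at infinity, whenever the corresponding kernel is integrable?*

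**Question 2.** *What are the best constants when $f$ and $g$ are measured with different exponents?*

## 2. Proof of Theorem 1.2 for trees

In this section $r=1$ and we drop the subscript $\alpha$. The vertices at even and odd distance from $o$ have degrees $q+1$ and $q'+1$, where $q\ge q'\ge2$. Let $(x|y)$ be the length of the common part of the rays from $o$ to the ends $x$ and $y$. Then $\Delta(x,y)$ equals
$$
|x,y|:=Q^{-(x|y)}.
$$
For a vertex $w$, let $b(w;x)$ be the limit of $\operatorname{dist}(o,w')-\operatorname{dist}(w,w')$ as $w'\to x$. A subscript $w$ will mean that $w$ is used as base point. We have
$$
|x,y|_w=|x,y|\,Q^{(b(w;x)+b(w;y))/2},\qquad\text{and}\qquad \nu_w=Q^{b(w;\cdot)}\nu\ \text{ if }\deg w=q+1.\tag{4}
$$
For $\operatorname{Re}\zeta>0$, let $T^\zeta$ be the operator on $L^2(\nu)$ with kernel $k^\zeta(x,y)=|x,y|^{\zeta-1}/\gamma(\zeta)$.

**Lemma 2.1.** *We have $T^\zeta1=1$. The holomorphic family $T^\zeta$ extends to a strongly continuous family of contractions of $L^2(\nu)$ on $\operatorname{Re}\zeta\ge0$, with $T^0=I$.*

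**Proof of Lemma 2.1.** Put $\xi=Q^{-\zeta}$. Then
$$
|x,y|^{\zeta-1}=1+(Q\xi-1)\sum_{l\ge1}(Q\xi)^{l-1}\mathbf 1_{\{(x|y)\ge l\}} .
$$
The operator with kernel $\mathbf 1_{\{(x|y)\ge l\}}$ is $m_l\mathsf E_l$. Here $\mathsf E_l$ is the conditional expectation given the first $l$ edges, and
$$
m_{2j+1}=\frac{Q^{-2j}}{q+1},\qquad m_{2j+2}=\frac{m_{2j+1}}{q'}.
$$
Summing the geometric series gives $\int|x,y|^{\zeta-1}d\nu(y)=\gamma(\zeta)$. It also shows that $T^\zeta$ acts on the range of $\mathsf E_{j+1}-\mathsf E_j$ as the scalar $\theta_j$, where
$$
\theta_0=\frac{\xi-Q^{-1}}{1-Q^{-1}\xi}\cdot\frac{\xi+\kappa}{1+\kappa\xi},\qquad \theta_1=\frac{\xi-Q^{-1}}{1-Q^{-1}\xi}\cdot\xi,\qquad\theta_{j+2}=\xi^2\theta_j.\tag{5}
$$
Since $\kappa\le1$, these are finite Blaschke products in $\xi$. They equal $1$ at $\xi=1$. $\square$

**Lemma 2.2.** *Let $\chi,\chi',A,B$ be functions on $\Omega$ bounded above and below by positive constants, with $\int\chi\,d\nu=\int\chi'd\nu=1$. Put*
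$$
Y(\zeta)=\int B^\zeta\sqrt{\chi'}\;T^\zeta\big(A^\zeta\sqrt\chi\big)\,d\nu .
$$
*If $0<\tau<\sigma$ and $Y(\sigma)=1$, then $Y(\tau)\le1$.*

**Proof of Lemma 2.2.** By Lemma 2.1, $Y$ is bounded and continuous on the strip $0\le\operatorname{Re}\zeta\le\sigma+1$ and holomorphic inside it. Moreover $|Y|\le1$ on the imaginary axis. Let
$$
K(\zeta)=\frac1{(\zeta^2-\tau^2)(\zeta^2-\sigma^2)},\qquad S=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\sigma+1}Y(\zeta)K(\zeta)\,d\zeta .
$$

We first show that $S\ge0$. By the Fubini theorem,
$$
S=\iint\frac{\sqrt{\chi(x)\chi'(y)}}{|x,y|}\,W\Big(\log\big(|x,y|A(x)B(y)\big)\Big)\,d\nu(x)\,d\nu(y),
$$
where $W$ is the inverse Laplace transform of
$$
\frac{K(\zeta)}{\gamma(\zeta)}=\frac{q+1}q\cdot\frac{1-\xi^2}{\zeta^2-\tau^2}\cdot\frac{1-\kappa\xi}{\zeta^2-\sigma^2}\cdot\frac1{1-Q^{-1}\xi}\cdot\frac1{1-\kappa^2\xi^2}.
$$
Multiplication by $\xi$ corresponds to translation to the right by $\log Q$. The function $(\zeta^2-\tau^2)^{-1}$ is the Laplace transform of $\tau^{-1}\sinh(\tau s)\mathbf 1_{\{s>0\}}$, which is non-negative and non-decreasing. The same holds with $\sigma$ in place of $\tau$. Since $\kappa\le1$, the two factors containing $\tau$ and $\sigma$ are therefore transforms of non-negative functions. The last two factors are power series in $\xi$ with non-negative coefficients. Hence $W\ge0$, and $S\ge0$.

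Now move the line of integration to the imaginary axis. There $K>0$, and
$$
\frac1{2\pi}\int_{\mathbb R}K(is)\,ds=\frac1{2\tau\sigma(\tau+\sigma)}.
$$
Collecting the residues at $\tau$ and $\sigma$, we obtain
$$
0\le2(\sigma^2-\tau^2)S\le\frac1\tau-\frac1\sigma+\frac{Y(\sigma)}\sigma-\frac{Y(\tau)}\tau=\frac{1-Y(\tau)}\tau .\qquad\square
$$

**Proof of Theorem 1.2 for trees.** In any rank we may assume that $u,v$ are bounded above and below by positive constants. Indeed, replace $u$ by the normalization of $\min(u,M)+\epsilon$, and similarly $v$. Let $\epsilon\to0$ and then $M\to\infty$. By dominated and then monotone convergence, $Z(t)$ converges to its value for $u,v$.

Take $\chi=u$, $\chi'=v$, $A=Z(\sigma)^{-1/\sigma}\sqrt u$ and $B=\sqrt v$ in Lemma 2.2. This gives $Z(\tau)\le Z(\sigma)^{\tau/\sigma}$. $\square$

## 3. Factorization of the kernel

The *germ* of $x\in\Omega$ at a special vertex $z$ is the alcove of $[z,x)$ containing $z$. An *$i$-residue* is the set of all chambers in $\Omega$ containing a given panel at infinity of type $i$. We use the following standard facts; see [AB], [R], [We].

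**(B1)** Each $i$-residue $F$ is the set of ends of a tree $\mathcal T_F$ with degrees $q_i+1$ and $q_i'+1$, and there is a projection $z\mapsto z_F$ of $\mathcal X$ onto $\mathcal T_F$. With $o_F$ as base point, for special $z$ and $x,y\in F$,
$$
\alpha_i(H(z;x))=b(z_F;x),\qquad H(z;x)-H(z;y)\in\mathbb R\alpha_i^\vee .
$$
The ends $x,y$ leave $z_F$ along different edges if and only if their germs at $z$ differ. Every vertex of $\mathcal T_F$ of degree $q_i+1$ is the projection of a maximal vertex. A special vertex $z$ is maximal if and only if $\deg z_F=q_i+1$ for each of the $r$ residues $F$ through one chamber.

**(B2)** The germs of $x,y$ at $z$ are opposite in the link of $z$ if and only if $x,y$ are opposite and $z\in\mathcal A(x,y)$. The map $z\mapsto H(z;x)$ is a bijection from the special vertices of $\mathcal A(x,y)$ onto $P$.

**(B3)** Let $s_{i_1}\cdots s_{i_N}$ be a reduced word for the longest element of the Weyl group. In a spherical building, the galleries $x_0,\dots,x_N$ of this type without repetitions correspond bijectively to the opposite pairs $(x_0,x_N)$. As the word varies, the galleries joining a given pair cover exactly the chambers of its apartment. Every chamber has an opposite in every apartment. A chamber not opposite to $x$ is the unique chamber nearest to $x$ in one of its $r$ residues.

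Let $\nu_F$ be the harmonic measure of $\mathcal T_F$ based at $o_F$. We use the notation of Section 2 on each $F$. For the next lemma, compare Rémy and Trojan [RT].

**Lemma 3.1.** *The conditional measures of $\nu$ on the $i$-residues are the measures $\nu_F$.*

**Proof of Lemma 3.1.** We may assume $r\ge2$. Let $z$ be maximal and let $x$ have law $\nu_z$. Choose $\lambda\in2P$ with $\alpha_i(\lambda)=0$ and $\alpha_j(\lambda)>0$ for $j\neq i$. Choose also a strictly dominant $\lambda'\in2P$. Let $z_1,z_2$ be the vertices of $[z,x)$ with coordinates $\lambda$ and $\lambda+\lambda'$.

Given $z_1$, the vertex $z_2$ is uniform among the vertices with coordinate $\lambda'$ from $z_1$ that satisfy one condition. The condition is that the $i$-panel of the alcove at $z_1$ pointing to $z_2$ be opposite to the panel at $z_1$ pointing to $z$. By regularity, each alcove at $z_1$ points to the same number of vertices with coordinate $\lambda'$. So, given $z_1$ and this $i$-panel, the germ of $x$ at $z_1$ is uniform among $q_i+1$ alcoves.

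Projection to the link of $z$ maps these alcoves bijectively onto the $q_i+1$ possible germs of $x$ at $z$. Hence the germ at $z$ is uniform given $z_1$. Replace $\lambda$ by $n\lambda$ and let $n\to\infty$. The vertices $z_1$ generate the $\sigma$-algebra of the $i$-residue $F$ of $x$. Thus the conditional measure of $\nu_z$ on almost every $F$ gives equal mass to the branches at $z_F$.

Let $\eta$ be the conditional measure of $\nu$ on $F$. Since $s_i$ permutes the positive roots other than $\alpha_i$, we have $\rho(\alpha_i^\vee)=\log Q_i$. By (1) and (B1), the conditional measure of $\nu_z$ is then proportional to $Q_i^{b(z_F;\cdot)}\eta$. So for almost every $F$ and every vertex $w$ of degree $q_i+1$, the measure $Q_i^{b(w;\cdot)}\eta$ gives equal mass to the branches at $w$.

Root the tree at $o_F$, and let $\eta(w)$ be the mass of the ends beyond $w$. We have just shown that the children of a vertex of degree $q_i+1$ have equal mass. If such a vertex $w$ has a parent $w'$, comparing the branch towards $w'$ with the others gives
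$$
Q_i^2\,\eta(w)=q_i\big(\eta(w')-\eta(w)+C\big),
$$
where $C$ depends only on $w'$. So the children of $w'$ have equal mass as well. Hence $\eta=\nu_F$. $\square$

Fix a reduced word as in (B3). The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ run through the positive roots; write $h_k=h_{\beta_k}>0$. Let $T_i^\tau$ be the operator on $L^2(\Omega)$ which acts as $T^\tau$ on each $i$-residue.

Let $R_t$ be the law of the Markov chain $x_0,\dots,x_N$ in which $x_0$ has law $\nu$ and step $k$ has transition operator $T_{i_k}^{th_k}$. By Lemmas 2.1 and 3.1, every $x_k$ has law $\nu$.

**Lemma 3.2.** *For a gallery of type $(i_1,\dots,i_N)$ without repetitions,*
$$
\Delta(x_0,x_N)=\prod_{k=1}^N|x_{k-1},x_k|^{h_k}\le1.\tag{6}
$$
*Almost every chamber is opposite to a given one. Under $R_t$, the law of $x_N$ given $x_0$ is $c(t)^{-1}\Delta(x_0,\cdot)^{t-1}\nu$. Thus the operator with kernel $\Delta^{t-1}/c(t)$ is*
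$$
I_t=T_{i_1}^{th_1}\cdots T_{i_N}^{th_N}.\tag{7}
$$

**Proof of Lemma 3.2.** Put $\rho_k=s_{i_k}\cdots s_{i_1}\rho$. Then $\rho_k=\rho_{k-1}-h_k\tilde\alpha_{i_k}$ and $\rho_N=-\rho$. Let $H_0,\dots,H_N$ be vectors with $H_k-H_{k-1}\in\mathbb R\alpha_{i_k}^\vee$. A direct calculation gives
$$
\rho_{k-1}(H_{k-1})-\rho_k(H_k)=\tfrac12h_k\,\tilde\alpha_{i_k}(H_{k-1}+H_k),\qquad \rho(H_k-H_{k-1})=\tfrac12\tilde\alpha_{i_k}(H_k-H_{k-1}).
$$
Summing over $k$, we get
$$
2\rho(H_0+H_N)=\sum_kh_k\,\tilde\alpha_{i_k}(H_{k-1}+H_k),\qquad 2\rho(H_N-H_0)=\sum_k\tilde\alpha_{i_k}(H_k-H_{k-1}).\tag{8}
$$
By (B1), these identities apply to $H_k=H(z;x_k)$ for any special vertex $z$.

If $z\in\mathcal A(x_0,x_N)$, then consecutive germs at $z$ differ. By (B1) and (4),
$$
\alpha_{i_k}(H_{k-1}+H_k)=2(x_{k-1}|x_k).\tag{9}
$$
Now (6) follows from (8).

Fix $x=x_0$. The measures $\nu_F$ have no atoms, so (B3) and Lemma 3.1 show that almost every chamber is opposite to $x$.

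For maximal $z$, let $\eta_z$ be the law of $x_N$ given $x_0=x$, for the chain with $t=1$ and base point $z$. By (4), changing the base point from $o$ to $z$ multiplies the transition probability of step $k$ by
$$
\exp\Big(\tfrac12h_k\,\tilde\alpha_{i_k}(H_{k-1}+H_k)+\tfrac12\tilde\alpha_{i_k}(H_k-H_{k-1})\Big).
$$
By (8) and (1), $\eta_z=J_z\eta_o$.

Let $O_z$ be the set of chambers whose germ at $z$ is opposite to that of $x$. The chain ends in $O_z$ exactly when the germ at $z$ changes at every step. So $\eta_z(O_z)$ does not depend on $z$. Neither does $\nu_z(O_z)$, since the germ at $z$ is uniform under $\nu_z$. On $O_z$, the function $J_z$ is a constant multiple of $\Delta(x,\cdot)^{-2}$. Hence there is a constant $C$ such that the measures
$$
\Delta(x,\cdot)^{-2}\eta_o\qquad\text{and}\qquad C\,\Delta(x,\cdot)^{-2}\nu
$$
take the same finite value on every $O_z$.

Fix a strictly dominant $\lambda\in2P$. For each $n$, the sets $O_z$ with $H(z;x)=-n\lambda$ partition the chambers opposite to $x$, by (B2). These vertices $z$ are maximal. The partitions are nested and separate points, so the two measures coincide. Since $\eta_o$ and $\nu$ are probability measures, $\eta_o=\nu$. This proves the assertion for $t=1$.

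Finally, (6) and (2) give $\Delta(x_0,x_N)^{t-1}R_1=c(t)R_t$, which proves it for all $t$. $\square$

## 4. Proof of Theorem 1.2

Let $D(\cdot\|\cdot)$ denote relative entropy. For probability measures $\pi,M$ and bounded $\varphi$, we have the Gibbs inequality
$$
D(\pi\|M)\ge\int\varphi\,d\pi-\log\int e^\varphi dM,\tag{10}
$$
with equality if and only if $\pi$ is proportional to $e^\varphi M$. Call a probability measure on $\Omega$ *admissible* if its density with respect to $\nu$ is bounded above and below by positive constants.

Let $\mu,\mu'$ be admissible measures which induce the same law $m$ on the set of $i$-residues. Let $\chi,\chi'$ be their conditional densities with respect to the $\nu_F$. Put
$$
a=\int\log\chi\,d\mu,\qquad a'=\int\log\chi'\,d\mu',\qquad \bar a=\frac{a+a'}2 .
$$
Define a probability measure on $\Omega\times\Omega$ by
$$
M^\tau=\int k^\tau(x,y)\,\nu_F(dx)\,\nu_F(dy)\,m(dF),
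$$
and set
$$
\Phi(\tau)=\min\big\{D(\pi\|M^\tau):\ \pi\text{ has marginals }\mu,\mu'\big\}-\bar a .
$$
The minimum is attained, by compactness and lower semicontinuity. It is finite, as one sees from the coupling which is independent given $F$. That coupling is optimal for $\tau=1$, because $k^1=1$. Hence $\Phi(1)=\bar a$.

**Lemma 4.1.** *The function $\Phi(\tau)/\tau$ is non-increasing on $(0,\infty)$.*

**Proof of Lemma 4.1.** Let $\tau<\sigma$ and $\theta=\tau/\sigma$. For $\varphi,\psi\in C(\Omega)$, put
$$
L(F)=\log\iint e^{\varphi(x)+\psi(y)}k^\sigma(x,y)\,d\nu_F(x)\,d\nu_F(y).
$$
Apply Lemma 2.2 on $F$, with $A^\sigma\sqrt\chi=e^{\varphi-L(F)}$ and $B^\sigma\sqrt{\chi'}=e^\psi$, and integrate over $F$. This gives
$$
\int e^{\theta(\varphi(x)+\psi(y)-L)}\big(\chi(x)\chi'(y)\big)^{\frac{1-\theta}2}\,dM^\tau\le1.
$$
Let $\pi$ be the optimal coupling for $\tau$. By (10),
$$
D(\pi\|M^\tau)\ge\theta\Big(\int\varphi\,d\mu+\int\psi\,d\mu'-\int L\,dm\Big)+(1-\theta)\bar a.\tag{11}
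$$
By the Jensen inequality, $\int L\,dm\le\log\int e^{\varphi(x)+\psi(y)}dM^\sigma$.

The minimum of $D(\cdot\|M^\sigma)$ over couplings is a convex, lower semicontinuous function of the pair of marginals. By (10), its Legendre transform is $\log\int e^{\varphi(x)+\psi(y)}dM^\sigma$. The Fenchel–Moreau theorem therefore gives
$$
\Phi(\sigma)+\bar a=\sup_{\varphi,\psi}\Big(\int\varphi\,d\mu+\int\psi\,d\mu'-\log\int e^{\varphi(x)+\psi(y)}dM^\sigma\Big).
$$
Taking the supremum in (11), we obtain $\Phi(\tau)\ge\theta\,\Phi(\sigma)$. $\square$

Now let $\mu_0,\dots,\mu_N$ be admissible, and suppose that $\mu_{k-1}$ and $\mu_k$ induce the same law on the $i_k$-residues. Let $a_k,a_k',\bar a_k,M_k^\tau,\Phi_k$ be the objects attached to this pair, and put
$$
\mathcal D=\tfrac12\big(D(\mu_0\|\nu)+D(\mu_N\|\nu)\big).
$$

**Lemma 4.2.** *Let $\Pi$ be the law of a Markov chain in which $(x_{k-1},x_k)$ has law $\pi_k$, a coupling of $\mu_{k-1}$ and $\mu_k$. Then*
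$$
D(\Pi\|R_t)=\mathcal D+\sum_k\Big(D(\pi_k\|M_k^{th_k})-\bar a_k\Big).
$$

**Proof of Lemma 4.2.** The chain rule for relative entropy gives
$$
D(\Pi\|R_t)=D(\mu_0\|\nu)+\sum_k\big(D(\pi_k\|M_k^{th_k})-a_k\big).
$$
It also gives $D(\mu_k\|\nu)-D(\mu_{k-1}\|\nu)=a_k'-a_k$. Summing over $k$, we find $D(\mu_0\|\nu)-\sum a_k=\mathcal D-\sum\bar a_k$. $\square$

**Proof of Theorem 1.2.** As in Section 2, we may assume that $u\nu$ and $v\nu$ are admissible. Let $0<t<s$. By Lemma 3.2,
$$
\Pi=Z(t)^{-1}\big(u(x_0)v(x_N)\big)^{\frac{1+t}2}R_t\tag{12}
$$
is a probability measure. It is the law of a Markov chain. Let $\mu_k$ be the law of $x_k$, let $\pi_k$ be the law of $(x_{k-1},x_k)$, and put $d_k=D(\pi_k\|M_k^{th_k})$. The measures $\mu_k$ satisfy the hypotheses above. Set
$$
\Lambda=\tfrac12\Big(\int\log u\,d\mu_0+\int\log v\,d\mu_N\Big).
$$
By (10), $\Lambda\le\mathcal D$. By (12), $\log Z(t)=(1+t)\Lambda-D(\Pi\|R_t)$. So Lemma 4.2 gives
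$$
\frac{\log Z(t)}t=\Lambda+\frac{\Lambda-\mathcal D}t-\sum_k\frac{d_k-\bar a_k}t.\tag{13}
$$

Let $\Pi'$ be the Markov chain with the same marginals $\mu_k$ whose step $k$ is an optimal coupling for $\Phi_k(sh_k)$. By (10), $\log Z(s)\ge(1+s)\Lambda-D(\Pi'\|R_s)$. By Lemma 4.2 again,
$$
\frac{\log Z(s)}s\ge\Lambda+\frac{\Lambda-\mathcal D}s-\sum_k\frac{\Phi_k(sh_k)}s.\tag{14}
$$
Lemma 4.1 yields
$$
\frac{d_k-\bar a_k}t\ge\frac{\Phi_k(th_k)}t\ge\frac{\Phi_k(sh_k)}s.\tag{15}
$$
Since $\Lambda-\mathcal D\le0$, the right side of (13) is at most the right side of (14). $\square$

## 5. Proof of Theorem 1.1 and Corollary 1.1

Normalize $\|f\|_p=\|g\|_p=1$, and put $u=f^p$, $v=g^p$. The left side of (3) is $c(t)Z(t)$. Since $Z(1)=1$, both inequalities follow from Theorem 1.2.

For maximal $z$, the definition of $\Delta$ and (1) give
$$
\Delta_z(x,y)=\Delta(x,y)\sqrt{J_z(x)J_z(y)}.\tag{16}
$$
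So $u=v=J_z$ gives equality, by Lemma 3.2 with base point $z$. It remains to show that there are no other cases of equality. Put
$$
\delta(x,y)=\Delta(x,y)\sqrt{u(x)v(y)}.
$$

**Lemma 5.1.** *Suppose that $Z(t_0)=1$ for some $t_0\ne1$. Then $Z\equiv1$, $u=v$, the measure $u\nu$ is admissible, and $\delta\le1$ almost everywhere. For almost every $x$, the law of $\delta(x,\cdot)$ under $u\nu$ equals the law of $\Delta(x,\cdot)$ under $\nu$.*

**Proof of Lemma 5.1.** By Theorem 1.2, $Z=1$ between $t_0$ and $1$. Thus $\delta$ under $u\nu\otimes v\nu$ and $\Delta$ under $\nu\otimes\nu$ have the same Mellin transform on an interval. They therefore have the same law. In particular $Z\equiv1$, and $\delta\le1$ almost everywhere.

For $t<1$, inequality (3) says that $I_t$ is a contraction from $L^p$ to $L^{p'}$. Since $Z(t)=1$, there is equality in the Hölder inequality, and
$$
I_t\big(v^{\frac{1+t}2}\big)=u^{\frac{1-t}2}\quad\text{a.e.}\tag{17}
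$$
As $\Delta^{t-1}\ge1$, the function $u$ is bounded below, and similarly $v$. Each $\Delta(x,\cdot)$ equals $1$ on a set of positive measure, so $\delta\le1$ shows that $u,v$ are bounded above.

By (7) and Lemma 2.1, $I_t\to I$ strongly in $L^2$ as $t\to0$. Hence $\int\sqrt{uv}\,d\nu=1$, and so $u=v$.

Finally, (17) says that $\int\delta(x,y)^{t-1}u(y)\,d\nu(y)=c(t)$. For almost every $x$ this holds for all rational $t\in(0,1)$, and these values determine the law of $\delta(x,\cdot)$. $\square$

**Lemma 5.2.** *If $r=1$ and $Z(t_0)=1$ for some $t_0\neq1$, then $u=v=Q^{b(w;\cdot)}$ for a vertex $w$ of degree $q+1$.*

**Proof of Lemma 5.2.** By Lemma 5.1, almost every $x$ has two properties: $\delta(x,\cdot)\le1$ almost everywhere, and the set $\{\delta(x,\cdot)\ne1\}$ has $u\nu$-measure $\frac1{q+1}$. We can therefore choose such points $x_0,\dots,x_q$ successively so that $\delta(x_j,x_l)=1$ for $j\ne l$.

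Let $w$ be the median of $x_0,x_1,x_2$, and put $\tilde u=uQ^{-b(w;\cdot)}$. By (4),
$$
\delta(x,y)=|x,y|_w\sqrt{\tilde u(x)\tilde u(y)} .
$$
Hence $\tilde u=1$ at $x_0,x_1,x_2$. Every end $y$ satisfies $|x_l,y|_w=1$ for some $l\le2$. It follows that $\tilde u\le1$ almost everywhere, and that $\tilde u(x_j)=1$ for all $j$.

Consequently $x_0,\dots,x_q$ leave $w$ along distinct edges, so $\deg w=q+1$. Now (4) gives $\int\tilde u\,d\nu_w=1$, and therefore $\tilde u=1$. $\square$

**Proof of Theorem 1.1.** Suppose that equality holds, so that Lemma 5.1 applies. Let $\ell=\log u$. Let $\ell_i$ be the logarithm of the conditional density of $u\nu$ on the $i$-residues. Then $\ell-\ell_i$ is constant on each $i$-residue.

*Step 1: equality on each residue.* Fix a reduced word. Choose $t<1<s$ with $th_k<1<sh_k$ for all $k$, and consider the chain (12). By (17), $\mu_0=u\nu$.

Since $Z(t)=Z(s)=1$, equality holds throughout (15). By Lemma 4.1, the number $h_k\Phi_k(1)=h_k\bar a_k$ lies between the last two members of (15). So, with $\tau=th_k$,
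$$
d_k=(1+\tau)\bar a_k .
$$

Let $\chi,\chi'$ be the conditional densities of $\mu_{k-1},\mu_k$ on an $i_k$-residue $F$. Let $Z_F$ be the function $Z$ formed with them on the tree $\mathcal T_F$. Then $Z_F(\tau)\le1$. Applying (10) on each $F$ gives
$$
d_k\ge(1+\tau)\bar a_k-\int\log Z_F(\tau)\,m(dF).
$$
Hence $Z_F(\tau)=1$ for almost every $F$, and $\pi_k$ has density $(\chi(x)\chi'(y))^{(1+\tau)/2}$ with respect to $M_k^\tau$.

By Lemma 5.2, $\chi=\chi'$. Thus $\mu_k=u\nu$ for all $k$. Moreover, on almost every $i$-residue,
$$
\ell_i=b(w;\cdot)\log Q_i\quad\text{for a vertex }w\in\mathcal T_F\text{ of degree }q_i+1.\tag{18}
$$

We now know the transition densities of $\Pi$. Multiply them, use that $\ell-\ell_i$ is constant on $i$-residues, and compare with (12). We obtain
$$
\ell(x_0)+\ell(x_N)=\sum_kh_k\big(\ell_{i_k}(x_{k-1})+\ell_{i_k}(x_k)\big).\tag{19}
$$
This holds almost surely for $R_t$, and hence for $R_1$. It holds for every reduced word.

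*Step 2: compatibility of the residues.* Define $U(x)$ by $\tilde\alpha_i(U(x))=\ell_i(x)$ for all $i$. By (18), $U(x)\in P$.

For $j\ne i$, take a reduced word beginning with $s_js_i$. Then $h_1=1$ and $h_2=1-\tilde\alpha_j(\alpha_i^\vee)/\log Q_i$. Since $(\ell-\ell_j)(x_0)=(\ell-\ell_j)(x_1)$, identity (19) expresses
$$
(\ell-2\ell_j-h_2\ell_i)(x_1)
$$
as a function of $x_2,\dots,x_N$. By the Markov property it is a function of $x_2$ alone. The kernel $k^\tau$ is positive, so $\ell-2\ell_j-h_2\ell_i$ is almost everywhere constant on almost every $i$-residue. Subtracting it from $\ell-\ell_i$, we see that the same is true of
$$
2\ell_j+(h_2-1)\ell_i=2\tilde\alpha_j\big(U-\tfrac12\alpha_i(U)\alpha_i^\vee\big).
$$
This holds for all $j\ne i$. So for every reduced word, almost surely,
$$
U(x_k)-U(x_{k-1})\in\mathbb R\alpha_{i_k}^\vee.\tag{20}
$$

By (8) and (19), $(\ell-2\rho(U))(x_0)+(\ell-2\rho(U))(x_N)=0$. Under $R_1$ the chambers $x_0,x_N$ are independent. Hence $u=e^{2\rho(U)}$ almost everywhere.

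*Step 3: finding the vertex.* The set $\{\delta=1\}$ has positive measure. By Lemma 3.2 and (B3), an $R_1$-almost sure property of galleries holds for the gallery joining almost every pair. So we can choose $(x,y)$ with $\delta(x,y)=1$ and with the following two properties:

- Statements (18)–(20) hold along each of the finitely many minimal galleries from $x$ to $y$.
- Each chamber $x'$ at infinity of $\mathcal A=\mathcal A(x,y)$ satisfies $u(x')=e^{2\rho(U(x'))}$, and $\delta(x',\cdot)\le1$ almost everywhere.

Along each of these galleries, (6) and (19) give
$$
0=\log\delta(x,y)=\sum_kh_k\Big[\log|x_{k-1},x_k|+\tfrac12\big(\ell_{i_k}(x_{k-1})+\ell_{i_k}(x_k)\big)\Big].
$$
By (4) and (18), each bracket has the form $\log|x_{k-1},x_k|_w\le0$. So each bracket vanishes. This means that the vectors $H_k=U(x_k)$ satisfy (9).

By (B2), there is a special vertex $z\in\mathcal A$ with $H(z;x)=U(x)$. In the $i$-residue $F$ of $x$, let $w$ be the vertex given by (18). Then $b(z_F;x)=b(w;x)$, so $z_F$ and $w$ are at even distance and have the same degree. Hence $z$ is maximal.

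Relation (9) and the condition $H_k-H_{k-1}\in\mathbb R\alpha_{i_k}^\vee$ determine $H_k$ from $H_{k-1}$. Both $U(x_k)$ and $H(z;x_k)$ satisfy them, so these vectors agree. Therefore $u=J_z$ at every chamber at infinity of $\mathcal A$.

Let $y'\in\Omega$. By (B3), applied in the link of $z$, some chamber $x'$ at infinity of $\mathcal A$ has germ at $z$ opposite to that of $y'$. Then $\Delta_z(x',y')=1$ by (B2). By (16), for almost every $y'$,
$$
\frac{u(y')}{J_z(y')}=\delta(x',y')^2\le1 .
$$
Both $u$ and $J_z$ have integral $1$. Hence $u=v=J_z$. $\square$

**Proof of Corollary 1.1.** Replacing $f$ by $|f|$ does not increase the right side, so by continuity we may assume $f>0$. Take the building of $PGL_n(\mathbb F)$. The germs at $o$ are the complete flags of $\mathbb F_q^n$, so $f$ can be regarded as a function on $\Omega$.

By (5), the operator $T_i^\tau$ acts on such functions as
$$
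E_i+\theta_0(\tau)(I-E_i),\qquad\theta_0(\tau)=\frac{q^{-\tau}-q^{-1}}{1-q^{-1-\tau}},\qquad\theta_0'(0)=-\frac{q+1}{q-1}\log q .
$$
The relation $\rho_N=-\rho$ gives $\sum_kh_k\tilde\alpha_{i_k}=2\rho$. Hence $\sum_{k:\,i_k=i}h_k=i(n-i)$.

Take $u=v=f^2$. By (7), $Z(0+)=1$ and
$$
Z'(0+)=\int f^2\log f^2-\frac{q+1}{q-1}\log q\sum_ii(n-i)\|f-E_if\|_2^2 .
$$
Since $Z\le1$ on $(0,1)$, this derivative is non-positive.

If $z$ is the neighbour of $o$ corresponding to the given line, then $J_z=q^{n+1-2j}$. For $f^2=J_z$ we have $Z\equiv1$, so equality holds. $\square$
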